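\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}}
\newcommand{\pf}{\mathop{\mathrm{pf}}}
\newcommand{\T}{\mathsf{T}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Exact Learning of Spatial Geometry from Entanglement Features}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entanglement feature learning (EFL) fits the Ising model of a random tensor network to the second R\'enyi entropies of a quantum state, and reads a bulk geometry from the trained couplings. We solve this problem exactly for planar networks and translation-invariant single-interval data. On a ring of $L$ cells, the data can be fitted arbitrarily well if and only if two Hankel matrices of purities are positive semidefinite. If they are positive definite, a unique cylindrical network with $\lfloor L/2\rfloor$ layers fits without error. It is found in $O(L^2)$ arithmetic operations and is the only stationary point of the loss. We prove that the lattice Majorana chain satisfies this condition for every size, mass $|m|<1$ and central charge $c$. At criticality, the radial transfer matrix of the learned network converges to that of the Dirac equation on the hyperbolic plane, with mass times radius equal to $(c-4)/8$. Away from criticality, the entanglement carried by the deep layers decays exponentially on the scale of the correlation length.
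\end{abstract}
\maketitle

\section{Introduction}

In holographic duality, the Ryu--Takayanagi (RT) formula \cite{RT} makes boundary entanglement a probe of bulk geometry. Tensor networks give this relation a microscopic form \cite{Swingle}. For a random tensor network (RTN) of large bond dimension, the second R\'enyi entropy is the free energy of a domain wall in an Ising model on the network \cite{Hayden}. One can therefore try to infer the network from the entropies of a given state.

You, Yang and Qi \cite{YYQ} made this into an algorithm, \emph{entanglement feature learning} (EFL), which trains the Ising model as a Boltzmann machine. For a Majorana chain of 32 unit cells they found numerically that a network with hyperbolic connectivity fits the entropies approximately, and that its active part deepens as the gap closes. Their cylindrical network did not reproduce the logarithmic entropy, and their deep layers stayed untrained for $c=1/2$ and $c=1$. This leaves open which data can be learned, whether the answer is unique, and whether hyperbolic space appears when it is not built into the graph.

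Later work has added fluctuating bond dimensions \cite{LamYou}, or has reconstructed a metric for a fermion or Ising chain by assuming the geodesic formula and inverting it \cite{Cao,Ahn,Kim}. Exact reconstruction is known for minimal cuts, the zero-temperature limit of the machine \cite{AP}. At finite coupling the strongest result is that of Galashin and Pylyavskyy \cite{GP}, who built on work of Lis \cite{Lis}. They characterize planar Ising boundary correlations by the nonnegativity of all maximal minors of an $L\times2L$ matrix, and they recover the couplings of a reduced graph. Their theorem does not say whether the entropies of a quantum chain satisfy these inequalities, or what geometry would result.

In this paper we answer the three questions for translation-invariant single-interval data. The condition for learnability turns out to be convex and to follow from reflection positivity, and training reduces to a moment problem (Theorem~\ref{thm:learn} and Table~\ref{tab}). The lattice Majorana chain is fitted with zero error at every central charge (Theorem~\ref{thm:fermion}). Although the graph is flat, its learned couplings produce the hyperbolic plane (Theorem~\ref{thm:ads}), and a mass cuts the geometry off (Theorem~\ref{thm:gap}). We change the setup of Ref.~\cite{YYQ} in two ways. We fix the redundancy of the cylinder by removing its horizontal bonds, with no further regularization. We also let the physical legs have large dimension, which we prove to be necessary for exact fits of long critical chains.

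\begin{table}[h]
\caption{Dictionary between EFL and the moment problem.}\label{tab}
\begin{tabular}{l|l}
EFL & moment problem\\\hline
interval purities & moments of a measure $\mu$\\
adding a layer & one step of the Schur recursion\\
layer couplings & Verblunsky coefficients of $\mu$\\
entropy carried by the first layers & Christoffel function of $\mu$
\end{tabular}
\end{table}

Several ingredients have precedents. Casini \cite{Casini} obtained determinant inequalities and a K\"all\'en--Lehmann representation for R\'enyi entropies from reflection positivity. Chelkak, Hongler and Mahfouf \cite{CHM} expressed the magnetization of the zig-zag layered Ising model through a Jacobi matrix closely related to ours. Ingerman \cite{Ingerman} solved the analogous inverse problem for layered resistor networks, and Fraser \cite{Fraser} studied cyclically symmetric loci of positive Grassmannians. Hilhorst and van Leeuwen \cite{HvL,Igloi} found that couplings which approach criticality inversely with depth give continuously varying boundary exponents. Here that profile is derived, in an averaged sense, from the entanglement data.

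Section~\ref{sec:rtn} recalls the model, Sec.~\ref{sec:efl} solves the learning problem, and Sec.~\ref{sec:fermion} applies the solution to free fermions. The longer proofs are in the appendices.

\section{Random Tensor Networks}\label{sec:rtn}

\subsection{The Ising Model of the Entanglement Feature}

Consider a ring of $L\geq2$ cells. A region $A$ is encoded by spins $\tau_j$, equal to $-1$ in $A$ and $+1$ outside. A \emph{planar network} is a finite graph in a disk, with $\tau_1,\dots,\tau_L$ in order on the rim, hidden spins inside, and couplings $J_e\geq0$. Its entanglement feature is
\begin{equation}\label{eq:model}
W(A)=e^{-S(A)}=\frac{Z[\tau(A)]}{Z[\tau(\emptyset)]},\qquad
Z[\tau]=\sum_{\sigma:\,\sigma|_{\rm rim}=\tau}\exp\sum_{e=\langle uv\rangle}J_e\sigma_u\sigma_v .
\end{equation}
This is the Boltzmann machine trained in Ref.~\cite{YYQ}, and all our statements about networks refer to it. In the RTN, $4J_e$ is the mutual information of the edge $e$. A physical leg of dimension $D_\partial$ is an edge of strength $h=\frac12\ln D_\partial$, which is the only edge at its rim spin. Unless stated otherwise we contract these legs, which corresponds to $D_\partial\to\infty$. Enlarging the local Hilbert spaces of the target state does not change its entropies.

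We call a feature \emph{translation invariant} if its value on every interval of $\ell$ cells is the same number $w(\ell)=e^{-S(\ell)}$. Both for networks and for pure states,
\begin{equation}\label{eq:sym}
w(0)=1,\qquad w(\ell)=w(L-\ell).
\end{equation}

\subsection{Constraints from Planarity}

Label a region by its set of cuts $X=\{i_1<\dots<i_{2p}\}$. By Kramers--Wannier duality, $W(X)$ is the correlation of the boundary spins at $X$ in a planar ferromagnet on the dual graph, with $\tanh J_e^*=e^{-2J_e}$. We use two theorems on such correlations.

First, they obey Wick's rule \cite{GBK}:
\begin{equation}\label{eq:pf}
W(X)=\pf\,[w_{ij}]_{i,j\in X},\qquad w_{ij}=-w_{ji}=W(\{i,j\})\quad(i<j).
\end{equation}
Single intervals therefore determine the entire feature of a planar network.

Second, if the cuts $a_1,\dots,a_p,b_p,\dots,b_1$ are in cyclic order, every minor of $[W(\{a_i,b_j\})]$ is nonnegative \cite{Lis}. Coinciding cuts are allowed, with entry $1$, as one sees by attaching pendant dual spins with couplings tending to infinity. In particular, such a matrix is positive semidefinite whenever it is symmetric.

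\section{Exact Entanglement Feature Learning}\label{sec:efl}

\subsection{The Zig-Zag Architecture}

The \emph{zig-zag cylinder} of depth $n$ has rows $z=0,\dots,n$ of $L$ spins each, with row $0$ on the rim. Spin $j$ of row $z$ is coupled to spins $j$ and $j+1$ of row $z-1$ with strength $J_z\in(0,\infty)$. There are no other bonds, so the graph is a flat square lattice turned by $45^\circ$. Put
\begin{equation}\label{eq:param}
s_z=\sinh^2 2J_z,\qquad \gamma_z=\frac{1-s_z}{1+s_z}\in(-1,1).
\end{equation}

For the momenta $q\in(0,\pi)$ with $e^{\ii qL}=-1$, define
\begin{equation}\label{eq:resp}
g=\sum_{\ell=1}^{L-1}w(\ell)\sin q\ell,\qquad r=\sin\frac q2,\qquad F=r+g\cos\frac q2 .
\end{equation}
By Fourier inversion, the \emph{response} $F$ determines any $w$ obeying Eq.~\eqref{eq:sym}. Let $F_z$ be the response of rows $z,\dots,n$, with row $z$ as the rim. Appendix~\ref{app:layer} proves that
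\begin{equation}\label{eq:layer}
F_{z-1}=\frac{F_z+s_zr}{s_z+rF_z},\qquad F_n=\frac1r .
\end{equation}
Substituting $r=(1-\zeta)/(1+\zeta)$ and $F_z=(1+\zeta f_z)/(1-\zeta f_z)$ gives
\[
f_{z-1}=\frac{\gamma_z+\zeta f_z}{1+\gamma_z\zeta f_z},\qquad f_n=1 .
\]
This is the Schur recursion with parameters $(\gamma_1,\dots,\gamma_n,1)$.

We recall the standard facts about it \cite{Simon}. Let $\mu$ be a probability measure on the circle, symmetric under $\theta\to-\theta$. Its Verblunsky coefficients $\gamma_1,\gamma_2,\dots$ are the Schur parameters of
\begin{equation}\label{eq:cara}
F_0(\zeta)=\int\frac{1-\zeta^2}{1-2\zeta\cos\theta+\zeta^2}\,\dd\mu(\theta).
\end{equation}
\begin{itemize}
\item[(i)] Measures of infinite support correspond bijectively to infinite sequences in $(-1,1)$. The set $\mathcal M_n$ of measures supported on exactly $n+1$ points, one of them $\theta=0$, corresponds bijectively to the sequences $(\gamma_1,\dots,\gamma_n,1)$ with $|\gamma_z|<1$.
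\item[(ii)] The points $(\gamma_1,\dots,\gamma_n)\in(-1,1)^n$ correspond bijectively to the moments $\int\cos k\theta\,\dd\mu$, $0\leq k\leq n$, whose Toeplitz matrix is positive definite. Both directions are rational maps with nonvanishing denominators, and the Levinson recursion evaluates them in $O(n^2)$ operations.
\end{itemize}

We regard a symmetric measure on the circle also as a measure in any of the variables
\begin{equation}\label{eq:vars}
\lambda=e^{-\omega}\in[0,1],\qquad a=\frac{1-\lambda}{1+\lambda},\qquad x=a^2=\sin^2\frac\theta2\in[0,1].
\end{equation}
For the sequence $(\lambda^\ell+\lambda^{L-\ell})/(1+\lambda^L)$, a geometric sum gives $g=2\lambda\sin q/(1-2\lambda\cos q+\lambda^2)$. Its response is $r/[r^2+x(1-r^2)]$, which is exactly the kernel in Eq.~\eqref{eq:cara}. The cylinder therefore has the feature
\begin{equation}\label{eq:KL}
w(\ell)=\int\frac{\lambda^\ell+\lambda^{L-\ell}}{1+\lambda^L}\,\dd\mu ,
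\end{equation}
where $\mu\in\mathcal M_n$ has Verblunsky coefficients $(\gamma_1,\dots,\gamma_n,1)$. As a check, $n=1$ gives atoms at $\lambda=0,1$ and $w(\ell)=1/\cosh^22J_1$ for $0<\ell<L$. Summing over the hidden spins directly gives the same value.

\subsection{Which Features Can Be Learned}

From now on let $n=\lfloor L/2\rfloor$. For a real sequence obeying Eq.~\eqref{eq:sym}, define
\[
\mathsf H_0=[w(i+j)]_{i,j=0}^{\lfloor L/2\rfloor},\qquad
\mathsf H_1=[w(i+j+1)]_{i,j=0}^{\lfloor (L-1)/2\rfloor}.
\]
Let $\mathcal K$ be the convex set of sequences for which both matrices are positive semidefinite. Let $\mathcal K^\circ$ be the subset on which both are positive definite.

\begin{theorem}\label{thm:learn}
(a) Every translation-invariant feature of a planar network lies in $\mathcal K$, whether or not the graph itself is symmetric.

(b) For the zig-zag cylinder of depth $n$, the map $(J_1,\dots,J_n)\mapsto w$ is an analytic diffeomorphism from $(0,\infty)^n$ onto $\mathcal K^\circ$, which is dense in $\mathcal K$. The parameters $s_z$ are obtained from $w$ in $O(L^2)$ arithmetic operations.
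\end{theorem}

\emph{Proof.} For (a), apply the theorem of Lis to the cuts $a_i=-i$, with $b_j=j$ or $b_j=j+1$.

For (b), define a linear functional on polynomials in $a$ of degree at most $L$ by
\[
\mathcal I\big[(1+a)^{L-\ell}(1-a)^\ell\big]=w(\ell),\qquad 0\leq \ell\leq L .
\]
Every such polynomial has the form $(1+a)^Lp(\lambda)$ with $\deg p\leq L$. It is nonnegative on $[-1,1]$ exactly when $p\geq0$ on $[0,\infty)$. By the Markov--Luk\'acs theorem this means $p=p_0^2+\lambda p_1^2$, with both terms of degree at most $L$. So $w\in\mathcal K^\circ$ if and only if $\mathcal I$ is strictly positive on nonzero polynomials that are nonnegative on $[-1,1]$.

By Eq.~\eqref{eq:sym}, $\mathcal I$ is invariant under $a\to-a$, so it suffices to test even polynomials. These are the cosine polynomials in $\theta$ of degree at most $n$. By the Fej\'er--Riesz theorem, the condition says that the Toeplitz matrix $[\mathcal I(\cos(j-k)\theta)]_{j,k=0}^n$ is positive definite. By (i) and (ii), this holds if and only if $\mathcal I$ acts on even polynomials as integration against a positive multiple $\tilde\mu$ of an element of $\mathcal M_n$. That measure is then unique.

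Now let $P_\ell(x)$ be the even part of $(1+a)^{L-\ell}(1-a)^\ell$. These polynomials span the even polynomials, $P_0\geq1$ on $[0,1]$, and the kernel in Eq.~\eqref{eq:KL} is $P_\ell/P_0$. Hence $\mu\in\mathcal M_n$ satisfies Eq.~\eqref{eq:KL} exactly when $\tilde\mu=\mu/P_0$ represents $\mathcal I$. The normalization of $\mu$ is the condition $w(0)=1$. This proves bijectivity, and it gives the inverse in four steps:
\begin{enumerate}
\item Compute $\mathcal I(\cos k\theta)$ for $k\leq n$ by a linear change of basis.
\item Normalize, find the Verblunsky coefficients, and append $1$. Expand the resulting rational function $F_0$ to get the moments of $\tilde\mu$ up to order $2n$.
\item Compute the first $n$ moments of $\mu=P_0\tilde\mu$.
\item Find its Verblunsky coefficients and set $s_z=(1-\gamma_z)/(1+\gamma_z)$.
\end{enumerate}
For the change of basis, note that $x^k=2^{-L}(1+a)^L(1-\lambda)^{2k}(1+\lambda)^{L-2k}$. The coefficients in $\lambda$ for consecutive $k$ follow from one another in $O(L)$ operations, as do the Chebyshev coefficients relating $x^k$ and $\cos k\theta$. Each step thus costs $O(L^2)$. All denominators are nonzero on $\mathcal K^\circ$, so the inverse is analytic. Finally, the open segment from any point of $\mathcal K$ to a point of $\mathcal K^\circ$ lies in $\mathcal K^\circ$. \hfill$\square$

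\subsection{Consequences for Training}

Let the target $w_\Psi$ lie in $\mathcal K^\circ$, and take the supervised loss
\[
\mathcal L(J)=\sum_{\ell=1}^np_\ell\,[S_J(\ell)-S_\Psi(\ell)]^2,\qquad p_\ell>0 .
\]
The Jacobian $\partial S_J(\ell)/\partial J_z$ is invertible everywhere. So the exact fit is the only stationary point of $\mathcal L$ in $(0,\infty)^n$, and its Hessian is positive definite. The flat directions discussed in Ref.~\cite{YYQ} are absent. By Theorem~\ref{thm:learn} and Eq.~\eqref{eq:pf}, horizontal bonds or further layers produce no translation-invariant feature that the cylinder cannot approximate on all regions.

Finite legs can be restored. With legs attached, $w$ is analytic in $J$ and in $e^{-2h}=1/D_\partial$ near $1/D_\partial=0$. By the implicit function theorem, every target in $\mathcal K^\circ$ is still fitted exactly for all sufficiently large $D_\partial$.

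The set $\mathcal K$ has a physical meaning, by a lattice version of Casini's argument \cite{Casini}. Take a ring of $2L$ sites whose interval purities depend only on length. Suppose that the state is \emph{reflection positive}: in mirror-image product bases of the two halves, its coefficient matrix $\Psi$ is real and positive semidefinite. Let $\Pi_j$ swap two replicas of the $j$ sites nearest one cut, and put $R=(\Psi\otimes\Psi)^{1/2}$. The interval with $i$ sites on the left of that cut and $j$ on the right has purity
\[
\Tr\,[(R\Pi_iR)(R\Pi_jR)],\qquad 0\leq i,j\leq L,
\]
which is a Gram matrix. Group the sites into two-site cells. Even $i,j$ then give $\mathsf H_0$ and odd $i,j$ give $\mathsf H_1$, so $w_\Psi\in\mathcal K$. Every such state can be learned on single intervals to arbitrary accuracy. This includes interacting examples, such as the ground state of the Heisenberg antiferromagnet \cite{KLS}.

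\section{Results for Free Fermions}\label{sec:fermion}

\subsection{Exact Fit of Single Intervals}

We use the model of Ref.~\cite{YYQ},
\[
H=\sum_{b=1}^N\sum_{j=1}^{2L}\ii\,t_j\,\chi_{j,b}\chi_{j+1,b},\qquad t_j=1+m(-1)^j .
\]
A cell consists of the sites $2i-1$ and $2i$, and the central charge at $m=0$ is $c=N/2$. We close the chain antiperiodically, so that the ground state is unique also at $m=0$. Let $K$ be the antisymmetric hopping matrix, with $K_{j,j+1}=t_j$. Up to an irrelevant sign, the covariance matrix is $C=K(K^\T K)^{-1/2}$. The purity of an interval $A$ of $\ell$ cells is
\begin{equation}\label{eq:purity}
w(\ell)=w_1(\ell)^N,\qquad w_1(\ell)=2^{-\ell}\det(1+C_A).
\end{equation}

\begin{theorem}\label{thm:fermion}
For all $L\geq2$, $N\geq1$ and $|m|<1$, the purities \eqref{eq:purity} lie in $\mathcal K^\circ$. Exactly one zig-zag cylinder of depth $\lfloor L/2\rfloor$ therefore reproduces every single-interval entropy. As $L\to\infty$, each of its couplings converges to a limit $J_z\in(0,\infty)$. These limits correspond through Eq.~\eqref{eq:param} to the Verblunsky coefficients of the unique measure $\mu$ with
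\begin{equation}\label{eq:mu}
\lim_{L\to\infty}w(\ell)=\int\lambda^\ell\,\dd\mu .
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:pos}. For 32 cells, 16 layers give zero single-interval loss, including at $c=1/2$ and $c=1$. The use of large legs cannot be avoided by a better choice of graph, as Appendix~\ref{app:legs} shows.

\begin{proposition}\label{prop:legs}
Fix $m=0$, $N$ and a finite $D_\partial$. For all sufficiently large $L$, no planar network with legs of dimension $D_\partial$ reproduces all single-interval entropies.
\end{proposition}

In the rest of this section, $w$, $S$ and $J_z$ refer to the infinite chain. At $m=0$ it is known \cite{JK,DIK} that
\begin{equation}\label{eq:FH}
w(\ell)\sim\kappa\,\ell^{-\alpha},\qquad \alpha=c/4,\quad\kappa>0 .
\end{equation}

\subsection{Multi-Interval Predictions}

Every planar network that fits the single intervals makes the same predictions \eqref{eq:pf} for other regions. For two intervals of length $\ell$ separated by $\ell$, the predicted mutual information at $m=0$ is
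\[
I=\ln\frac{w(\ell)^2-w(2\ell)^2+w(\ell)w(3\ell)}{w(\ell)^2}
\;\longrightarrow\;\ln\big(1+3^{-\alpha}-4^{-\alpha}\big).
\]
The continuum fermion theory gives $\alpha\ln(4/3)$ \cite{CFH}. At $c=4$ these values are $\ln(13/12)$ and $\ln(4/3)$. A deficit of the kind observed in Ref.~\cite{YYQ} thus survives perfect single-interval training on any planar graph.

\subsection{Emergent Hyperbolic Geometry}

The geometry is carried by the warp factor and its partial sums,
\[
\Omega_z=\prod_{j=1}^z\sinh^22J_j,\qquad \Omega_0=1,\qquad M_z=\sum_{j=0}^z\Omega_j .
\]
To interpret $M_z$, cut the network off at depth $z$. By Eq.~\eqref{eq:layer}, the residues $\rho_j=\lim_{r\to0}rF_j$ obey $1/\rho_{j-1}=1+s_j/\rho_j$ with $\rho_z=1$. Hence $\rho_0=1/M_z$. This residue is the weight of the atom at $\lambda=1$. So $\ln M_z$ is the entropy that the first $z$ layers assign to a very long interval.

\begin{theorem}\label{thm:ads}
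Let $m=0$ and $N\geq1$. Then $J_z\to\frac12\ln(1+\sqrt2)$, the critical coupling of the square lattice, and
\begin{equation}\label{eq:depth}
S(\ell)=\ln M_\ell+\ln\frac{\pi\,\Gamma(\alpha+1)}{\Gamma(\frac{\alpha+1}2)^2}+o(1)\qquad(\ell\to\infty).
\end{equation}
Moreover, with $\Omega_z^*=\Gamma(\frac{\alpha+1}2)^2\,z^{\alpha-1}/[\pi\kappa\Gamma(\alpha)]$,
\begin{equation}\label{eq:warp}
\lim_{Z\to\infty}\frac1Z\sum_{z=1}^Z\left|\frac{\Omega_z}{\Omega^*_z}-\frac{\Omega^*_z}{\Omega_z}\right|=0 .
\end{equation}
\end{theorem}

The proof occupies Appendices~\ref{app:density} and \ref{app:asym}. Equation~\eqref{eq:depth} says that the entropy of $\ell$ cells equals the entropy carried by $\ell$ layers, up to a constant depending only on $c$. Equation~\eqref{eq:warp} is an integrated form of the Hilhorst--van Leeuwen profile $\ln s_z\simeq(\alpha-1)/z$.

To identify the bulk, write $F_z=\Omega_z\phi_z^+/\phi_z^-$. Equation~\eqref{eq:layer} is then the projective form of
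\begin{equation}\label{eq:transfer}
\phi_{z-1}=\begin{pmatrix}1&r/\Omega_{z-1}\\ r\,\Omega_{z-1}&1\end{pmatrix}\phi_z .
\end{equation}
Successive rows are half a cell apart, so we scale $z=2\Lambda y$ and $q=k/\Lambda$. We also divide $\phi^-$ by the constant $\Omega^*_{2\Lambda}$. By Eq.~\eqref{eq:warp}, the function $\Omega_{\lfloor2\Lambda y\rfloor}/\Omega^*_{2\Lambda}$ and its reciprocal converge to $y^{\pm(\alpha-1)}$ in $L^1$ on compact subsets of $(0,\infty)$ as $\Lambda\to\infty$. Expand the ordered product of the matrices \eqref{eq:transfer} between two fixed values of $y$ in powers of $r$. Each term converges to an iterated integral, and the series is dominated by an exponential series. The product therefore converges to the propagator of
\[
\partial_y\phi^+=-k\,y^{1-\alpha}\phi^-,\qquad \partial_y\phi^-=-k\,y^{\alpha-1}\phi^+ .
\]
In terms of $\psi=(y^{\alpha/2}\phi^+,\,y^{1-\alpha/2}\phi^-)^\T$ and the Pauli matrices, this reads
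\begin{equation}\label{eq:dirac}
\Big[\sigma_2\,\ii ky+\sigma_3\big(y\partial_y-\tfrac12\big)\Big]\psi=\frac{c-4}{8}\,\psi .
\end{equation}
The operator on the left is the Dirac operator of the Poincar\'e half plane of unit radius, at boundary momentum $k$. Thus \emph{the domain walls of the learned network propagate as fermions of constant mass on the hyperbolic plane}. The corresponding continuum Ising theory was studied in Ref.~\cite{DF}.

If lengths are measured in units of the inverse fermion mass, the curvature radius is $|c-4|/8$. Matching geodesic lengths to $S=(c/4)\ln\ell$ would give $c/8$, which agrees at leading order in large $c$. For $c<4$ the mass has the paramagnetic sign, yet the fit remains exact. At $c=4$, the value adopted in Ref.~\cite{YYQ}, the bulk fermion is massless and Eq.~\eqref{eq:dirac} fixes only the conformal class of the metric.

\subsection{The Infrared Cutoff}

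\begin{theorem}\label{thm:gap}
Let $0<|m|<1$ and $\xi^{-1}=\frac12\ln\frac{1+|m|}{1-|m|}$. Then $S(\infty)=\lim_{\ell\to\infty}S(\ell)$ is finite, and for every even $z$,
\[
0\leq S(\infty)-\ln M_z\leq4\,e^{S(\infty)-4z/\xi}.
\]
In particular, the couplings obey the sum rule $\sum_{z\geq0}\Omega_z=e^{S(\infty)}$.
\end{theorem}

This is proved in Appendix~\ref{app:asym}. Discarding all layers beyond an even depth $z\geq\frac\xi4[S(\infty)+\ln(4/\epsilon)]$ changes the saturated entropy by at most $\epsilon$. Since hyperbolic distance is logarithmic in $z$, this upper bound is a rigorous counterpart of the cutoff at $\log_2\xi$ hyperbolic layers seen in Ref.~\cite{YYQ}.

\section{Discussion and Summary}

The results have several limitations. They concern the Boltzmann machine \eqref{eq:model}, which is a ratio of RTN averages. The learned couplings are of order one, and we do not prove that individual random tensor networks concentrate around this ratio. The exact fit covers single intervals only. Equation~\eqref{eq:warp} is an average over layers, and Theorem~\ref{thm:gap} bounds the depth only from above. The $O(L^2)$ count assumes exact arithmetic and does not imply stability against noise.

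Noisy or unlearnable data can still be handled through convexity. The question whether $\mathcal K$ contains a sequence with $e^{-\epsilon}w_\Psi\leq w\leq e^{\epsilon}w_\Psi$ is a semidefinite feasibility problem. Bisection in $\epsilon$ then gives the optimal uniform single-interval error over all planar networks with translation-invariant features.

In summary, translation-invariant planar EFL is a moment problem, and the radial coordinate counts the steps of the Schur recursion. For the Majorana chain this problem has an exact solution at every size and central charge, unique within the zig-zag architecture. The hyperbolic plane then emerges from the lattice entropies on a flat graph.

\appendix

\section{Adding One Layer}\label{app:layer}

A row of free spins has $w\equiv1$ and $g=\cot(q/2)$, so $F_n=1/r$. Now take a planar network with rim spins $\sigma_j$ and translation-invariant feature $W$. Couple $\sigma_j$ to new rim spins $\tau_j$ and $\tau_{j+1}$ with strength $J$. Primes refer to the new network. Put $t=e^{-2J}$ and $s=\sinh^22J$.

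Let $e_j^-,e_j^+\in\{0,1\}$ indicate $\tau_j\neq\sigma_{j-1}$ and $\tau_j\neq\sigma_j$ respectively. For any $e\in\{0,1\}^{2L}$, define the inner and outer cuts
\[
{\rm in}(e)=\{j:e_j^-\neq e_j^+\},\qquad {\rm out}(e)=\{j:e_j^+\neq e_{j+1}^-\}.
\]
Their sizes have equal parity. With $|e|$ the number of ones in $e$, and $\mathcal N$ fixed by $W'(\emptyset)=1$,
\[
W'(X)=\mathcal N\sum_{{\rm out}(e)=X}t^{|e|}\,W({\rm in}(e)).
\]
We introduce sums over configurations with a single outer cut,
\[
U_k^{ab}=\mathcal N\!\!\sum_{\substack{{\rm out}(e)=\{L\}\\(e_k^-,e_k^+)=(a,b)}}\!\!t^{|e|}\,W({\rm in}(e)\triangle\{k\}),\qquad
u_k=U_k^{00}-U_k^{11},\quad v_k=U_k^{01}-U_k^{10}.
\]

\emph{Inner relation.} For a set $Y$ of odd size, let $\epsilon_k=(-1)^{|\{i\in Y:\,i<k\}|}$. Expanding the Pfaffian \eqref{eq:pf} along a row gives
\[
\mathbf 1_{j\notin Y}\,\epsilon_jW(Y\cup\{j\})=\sum_{k\in Y}\epsilon_k\,w_{jk}\,W(Y\setminus\{k\}).
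\]
For $j\in Y$ the right side is a Pfaffian with a repeated index, and it vanishes. If $Y={\rm in}(e)$ and ${\rm out}(e)=\{L\}$, then $\epsilon_k=(-1)^{e_1^-+e_k^-}$. Multiplying by $\mathcal N(-1)^{e_1^-}t^{|e|}$ and summing over $e$ yields
\begin{equation}\label{eq:inner}
u_j=\sum_kw_{jk}v_k .
\end{equation}

\emph{Outer relations.} For $0<k<L$, split $w'(k)=W'(\{k,L\})$ as $P_k+Q_k$, where $P_k$ collects the terms with $e_k^+=1$. Split $W'(\emptyset)=Z_0+Z_1$ according to the common value of $e_L^+=e_1^-$. Set $P_0=Q_L=Z_0$ and $Q_0=P_L=Z_1$. Flipping $e_k^+$ or $e_k^-$ in the definition of $U_k^{ab}$ gives, for $1\leq k\leq L$,
\begin{align*}
P_k&=t\,(U_k^{00}+U_k^{10}),& Q_k&=t^{-1}(U_k^{01}+U_k^{11}),\\
Q_{k-1}&=t\,(U_k^{00}+U_k^{01}),& P_{k-1}&=t^{-1}(U_k^{10}+U_k^{11}).
\end{align*}
Put $d_k=P_k-Q_k$, so that $d_0=-d_L$. Since $t^{\mp1}=\sqrt{1+s}\pm\sqrt s$, we obtain
\begin{align*}
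w'(k)-w'(k-1)&=2\sqrt s\,v_k,\qquad d_k+d_{k-1}=-2\sqrt{1+s}\,v_k,\\
2u_k&=\sqrt s\,[w'(k)+w'(k-1)]+\sqrt{1+s}\,(d_k-d_{k-1}).
\end{align*}

\emph{Fourier transform.} Let $T=\tan(q/2)$ and $\hat v=2(1+e^{\ii q})^{-1}\sum_{k=1}^Lv_ke^{\ii qk}$, and define $\hat u$ likewise. Equation~\eqref{eq:sym} gives $\sum_{\ell=1}^{L-1}w(\ell)e^{\pm\ii q\ell}=\pm\ii g$, and similarly for $w'$. Eliminating $d$, the outer relations and Eq.~\eqref{eq:inner} become
\[
\sqrt s\,\hat v=Tg'-1,\qquad
\hat u=\ii\sqrt s\,(g'+T)+\ii(1+s)T\hat v,\qquad
\hat u=-\ii g\hat v .
\]
Hence $s(g'+T)=[g+(1+s)T](1-Tg')$. Substituting $g+T=F/\cos(q/2)$, and the same for $g'$, gives $F'(s+rF)=F+sr$. This is Eq.~\eqref{eq:layer}, whose denominator is positive by induction.

\section{Strict Positivity for the Majorana Chain}\label{app:pos}

Reflection positivity of Majorana systems is known \cite{JP}. We need a strict version for purities, which we prove directly.

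Cut the ring through two opposite bonds. Number the $L$ sites of each half outward from the first cut. With antiperiodic closure,
\[
K=\begin{pmatrix}R^\T&D\\-D&R\end{pmatrix},\qquad
C=\begin{pmatrix}G^\T&B\\-B&G\end{pmatrix}.
\]
Here $R$ is antisymmetric and tridiagonal, with nonzero entries next to the diagonal. The matrix $D$ is diagonal, with positive first and last entries and all others zero. The form of $C$, with $G$ antisymmetric and $B$ symmetric, follows because exchanging the halves reverses the sign of $K$.

\emph{The block $B$ is positive definite.} We have
\[
C=\frac1\pi\int_0^\infty\big[(\eta-K)^{-1}-(\eta+K)^{-1}\big]\dd\eta .
\]
Put $V_\pm=D^{1/2}(\eta\pm R)^{-1}$. Block inversion gives
\[
B=\frac1\pi\sum_\pm\int_0^\infty V_\pm^\T\big(1+V_\pm DV_\pm^\T\big)^{-1}V_\pm\,\dd\eta\;\geq0 .
\]
If $v^\T Bv=0$, the first component of $(\eta-R)^{-1}v$ vanishes for all $\eta>0$. Expanding at large $\eta$ gives $(R^kv)_1=0$ for every $k\geq0$. The tridiagonal form of $R$ then forces $v_1,v_2,\dots$ to vanish in turn.

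\emph{A Gram representation.} Let $G_j$ be the leading $j\times j$ block of $G$, and let $\delta_j=\det(1+G_j)>0$. Let $E_j$ be $(1+G_j)^{-1}$ padded with zeros, and put $\Phi_j=B^{1/2}E_jB^{1/2}$, which has rank $j$. If $A$ contains the first $i$ sites on the left and the first $j$ on the right, the Schur complement and Cauchy--Binet formulas give
\[
\det(1+C_A)=\delta_i\delta_j\det(1+\Phi_i^\T\Phi_j)
=\delta_i\delta_j\sum_{|X|=|Y|}\det\Phi_i[X,Y]\,\det\Phi_j[X,Y].
\]
The vector of all minors of $\Phi_j$ has a nonzero entry of order $j$ and none of higher order. These vectors are therefore linearly independent for $j=0,\dots,L$, and the displayed matrix is positive definite in $(i,j)$.

Place the first cut between two cells and take $i,j$ even. By Eq.~\eqref{eq:purity}, this gives $\mathsf H_0$ for $N=1$, up to a positive diagonal rescaling. Placing the cut inside a cell and taking $i,j$ odd gives $\mathsf H_1$. Entrywise products of positive definite matrices are positive definite, so $w\in\mathcal K^\circ$ for all $N$.

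\emph{The infinite chain.} The entries of $C$ are Riemann sums and converge as $L\to\infty$. The kernel in Eq.~\eqref{eq:KL} differs from $\lambda^\ell$ by at most $\lambda^{L-\ell}(1-\lambda^{2\ell})\leq2\ell/(L-\ell)$. So the measures of the finite rings converge in moments, and hence weakly on $[0,1]$, to a measure $\mu$ satisfying Eq.~\eqref{eq:mu}.

The positivity argument also applies to the infinite chain with a single cut. It shows that every finite leading block of $B$ is positive definite, and hence so is every finite Hankel matrix $[w(i+j)]$. Thus $\mu$ has infinite support. Its Verblunsky coefficients lie in $(-1,1)$, and by (ii) they are the limits of those of the finite rings. This proves Theorem~\ref{thm:fermion}.

\section{The Spectral Density at Criticality}\label{app:density}

We show that at $m=0$,
\begin{equation}\label{eq:density}
\dd\mu=\varrho(\omega)\,\dd\omega,\qquad \varrho\text{ real analytic on }(0,\infty),\qquad
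\varrho(\omega)\sim\frac{\kappa\,\omega^{\alpha-1}}{\Gamma(\alpha)}\quad(\omega\to0).
\end{equation}
The input is Eq.~\eqref{eq:FH}. Indeed, $w_1(\ell)$ is the Toeplitz determinant of size $2\ell$ with symbol $e^{\ii\pi\,{\rm sgn}(q)/4}$. This symbol has two Fisher--Hartwig jumps $\beta=\pm1/4$, so Ehrhardt's theorem (Theorem 1.1 of Ref.~\cite{DIK}) gives $w_1(\ell)\sim{\rm const}\times\ell^{-1/8}$. The main step is to continue $w$ to complex lengths, beyond the right half plane.

\emph{A formula on the complement.} For any $m$, the matrix $O_{ij}=C_{2i-1,2j}$ is orthogonal on $\ell^2(\mathbb Z)$. Let $P$ project on the cells $1,\dots,\ell$, and let $Q=1-P$. Put $Y=QOP$ and $T(\ell)=QOQ$. Orthogonality gives $(POP)^\T POP=P-Y^\T Y$ and $TT^\T=Q-YY^\T$. Hence
\begin{equation}\label{eq:fred}
w_1(\ell)=\det\big(1-\tfrac12Y^\T Y\big)=\det\mathcal A(\ell),\qquad \mathcal A=\tfrac12(1+TT^\T),
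\end{equation}
where the last expression is a Fredholm determinant. Label the two half lines of the complement by $i,j\geq0$, counted away from the interval. The diagonal blocks of $T(\ell)$ do not depend on $\ell$. At $m=0$ we have $O_{ij}=1/[\pi(j-i+\frac12)]$, and the off-diagonal blocks have entries
\[
\frac1{\pi(\ell+i+j+\frac32)}\qquad\text{and}\qquad\frac{-1}{\pi(\ell+i+j+\frac12)} .
\]

\emph{Continuation.} Replace $\ell$ in these entries by a complex $\zeta$. For $|\arg b|<3\pi/4$, write
\[
(b+i+j)^{-2}=\int u\,e^{-ub}\,e^{-ui}e^{-uj}\,\dd u
\]
along the ray $\arg u=-\frac12\arg b$. Both $u$ and $ub$ have argument at most $3\pi/8$ in absolute value. The rank-one matrix $[e^{-ui}e^{-uj}]$ has trace norm at most $1+1/(2\,{\rm Re}\,u)$. The matrix $[(b+i+j)^{-2}]$ therefore has trace norm $O(|b|^{-1}+|b|^{-2})$.

It follows that $T(\zeta)-T(0)$ is an analytic trace-class function on $|\arg(\zeta+\frac12)|<3\pi/4$. Equation~\eqref{eq:fred} defines an analytic function $w(\zeta)=w_1(\zeta)^N$ there. On the sector $\Sigma=\{|\arg\zeta|\leq3\pi/4\}$,
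\[
\|\partial_\zeta T\|_1=O\big((1+|\zeta|)^{-1}\big).
\]
For $\zeta\in\Sigma$, let $\ell=\lceil|\zeta|\rceil$. Integrating along an arc and a segment shows that $\|T(\zeta)-T(\ell)\|_1$ is uniformly bounded. Also $\|T(\ell)\|\leq1$ and $\|\mathcal A(\ell)^{-1}\|\leq2$. The inequality $|\det(1+X)-1|\leq e^{\|X\|_1}-1$ now shows that $w(\zeta)/w(\ell)$ is bounded on $\Sigma$, and that it tends to $1$ as $\zeta\to+\infty$ along the real axis. With Eq.~\eqref{eq:FH} and Vitali's theorem we obtain
\begin{equation}\label{eq:sector}
w(\zeta)=O\big((1+|\zeta|)^{-\alpha}\big)\text{ on }\Sigma,\qquad
\lim_{\Lambda\to\infty}\Lambda^\alpha w(\Lambda\zeta)=\kappa\zeta^{-\alpha}\text{ in its interior}.
\end{equation}

\emph{Inversion.} Let $\mathcal C$ be the union of the rays $\arg\zeta=\pm2\pi/3$, oriented upward, and set
\[
\varrho(\omega)=\frac1{2\pi\ii}\int_{\mathcal C}w(\zeta)\,e^{\omega\zeta}\,\dd\zeta .
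\]
The integrand decays exponentially, so $\varrho$ is analytic for $\omega>0$. By Eq.~\eqref{eq:sector}, the theorems of Fubini and Cauchy give, for every real $\ell>0$,
\begin{equation}\label{eq:laplace}
\int_0^\infty e^{-\ell\omega}\varrho(\omega)\,\dd\omega=\frac1{2\pi\ii}\int_{\mathcal C}\frac{w(\zeta)}{\ell-\zeta}\,\dd\zeta=w(\ell).
\end{equation}
The finite measures $e^{-\omega}\varrho\,\dd\omega$ and $\lambda\,\dd\mu$ thus have the same moments in $\lambda$, so they coincide. Letting $\ell\downarrow0$ gives $\int\varrho\,\dd\omega=w(0)=1$, which excludes an atom at $\lambda=0$.

Finally, deform $\mathcal C$ to pass to the right of the origin at distance $1/\omega$, and rescale $\zeta\to\zeta/\omega$. By Eq.~\eqref{eq:sector} and dominated convergence, $\omega^{1-\alpha}\varrho(\omega)$ tends to Hankel's integral $\frac{\kappa}{2\pi\ii}\int\zeta^{-\alpha}e^\zeta\dd\zeta=\kappa/\Gamma(\alpha)$. This proves Eq.~\eqref{eq:density}.

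\section{From the Spectral Measure to the Warp Factor}\label{app:asym}

\emph{Two identities.} Let $\pi_k(x)$ be the monic orthogonal polynomials of $\mu$ in the variable $x$. The Geronimus relations (Sec.~13.1 of Ref.~\cite{Simon}) state that
\begin{gather*}
\pi_{k+1}=(x-\eta_{2k}-\eta_{2k+1})\pi_k-\eta_{2k-1}\eta_{2k}\pi_{k-1},\\
\eta_{2k+1}=\tfrac14(1-\gamma_{2k})(1-\gamma_{2k+1}),\qquad
\eta_{2k+2}=\tfrac14(1+\gamma_{2k+1})(1+\gamma_{2k+2}),
\end{gather*}
with $\eta_0=0$ and $\gamma_0=-1$. Consequently $\|\pi_k\|^2=\eta_1\eta_2\cdots\eta_{2k}$ and $\pi_k(0)=(-1)^k\eta_1\eta_3\cdots\eta_{2k-1}$. Define
\[
b_0=1,\qquad b_{2k}=\Omega_{2k-1}+\Omega_{2k}\ \ (k\geq1),\qquad b_{2k+1}=\Omega_{2k}^{-1}+\Omega_{2k+1}^{-1}.
\]
Equation~\eqref{eq:param} gives $b_{j-1}b_j\eta_j=1$, and hence
\[
\pi_k(0)^2/\|\pi_k\|^2=b_{2k},\qquad -\pi_k(0)\pi_{k+1}(0)/\|\pi_k\|^2=1/b_{2k+1}.
\]

For a measure $\nu$, let $\mathcal E_k(\nu)$ be its Christoffel function at $0$: the minimum of $\int p^2\dd\nu$ over polynomials $p(x)$ of degree at most $k$ with $p(0)=1$. Its reciprocal is the sum of the squared orthonormal polynomials at $0$, through degree $k$. The polynomials $\sum_{j\leq k}\pi_j(0)\pi_j(x)/\|\pi_j\|^2$ are orthogonal for $x\,\dd\mu$ and take the value $M_{2k}$ at $0$. By the Christoffel--Darboux formula their squared norm for $x\,\dd\mu$ is $1/b_{2k+1}$. Therefore
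\begin{equation}\label{eq:chris}
\frac1{\mathcal E_k(\mu)}=M_{2k},\qquad
\frac1{\mathcal E_k(x\mu)}=\sum_{j=0}^kM_{2j}^2\big(\Omega_{2j}^{-1}+\Omega_{2j+1}^{-1}\big).
\end{equation}

\emph{Proof of Theorem~\ref{thm:ads}.} By Eq.~\eqref{eq:density}, the density of $\mu$ is positive almost everywhere. Rakhmanov's theorem (Chap.~9 of Ref.~\cite{Simon}) states that then $\gamma_z\to0$. This means $\sinh2J_z\to1$.

We next use Theorem 1.2 of Danka and Totik \cite{DT}, in the following special case. Suppose a measure $\nu$ on $[0,1]$ has an almost everywhere positive density. Suppose that near $0$ this density is $x^{\beta-1}f(x)$, with $\beta>0$ and $f$ continuous and positive. Then
\[
\mathcal E_k(\nu)\sim f(0)\,\Gamma(\beta)\Gamma(\beta+1)\,k^{-2\beta}.
\]
Since $x\sim\omega^2/4$, this applies to $\mu$ with $\beta=\alpha/2$ and $f(0)=2^{\alpha-1}\kappa/\Gamma(\alpha)$. It applies to $x\mu$ with $\beta=\alpha/2+1$ and the same $f(0)$. Using the duplication formula and the monotonicity of $M_z$, we find
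\[
M_z\sim\frac{z\,\Omega^*_z}{\alpha},\qquad
\frac1{\mathcal E_k(x\mu)}\sim\frac{4k^2M_{2k}}{\alpha(\alpha+2)} .
\]
The first relation and Eq.~\eqref{eq:FH} give Eq.~\eqref{eq:depth}. With $X_z=\Omega_z/\Omega_z^*$, the two relations and Eq.~\eqref{eq:chris} give
\[
\sum_{z=1}^Zz^{\alpha-1}X_z\sim\frac{Z^\alpha}\alpha,\qquad
\sum_{z=1}^Zz^{\alpha+1}X_z^{-1}\sim\frac{Z^{\alpha+2}}{\alpha+2}.
\]
Summation by parts removes the weights, so $\sum X_z\sim Z$ and $\sum X_z^{-1}\sim Z$. By the Cauchy--Schwarz inequality,
\[
\Big(\sum_{z=1}^Z|X_z-X_z^{-1}|\Big)^2\leq\sum_{z=1}^Z(X_z+X_z^{-1}+2)\,\sum_{z=1}^Z(X_z+X_z^{-1}-2)=o(Z^2),
\]
which is Eq.~\eqref{eq:warp}. \hfill$\square$

\emph{Proof of Theorem~\ref{thm:gap}.} The symbol of $O$ is $(t_1-t_0e^{-\ii q})/|t_1-t_0e^{-\ii q}|$, which continues analytically to $|{\rm Im}\,q|<2/\xi$. Write $T(\ell)=T_\infty+\Delta_\ell$, where $\Delta_\ell$ consists of the off-diagonal blocks. Then $\|\Delta_\ell\|_1=O(e^{-\delta\ell})$ for every $\delta<2/\xi$.

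Replace $\Delta_\ell$ by $u\Delta_\ell$ in Eq.~\eqref{eq:fred}. The determinant is entire in $u$, and it is bounded uniformly in $\ell$ for $|u|\leq1/\|\Delta_\ell\|_1$. It is even in $u$, since $u\to-u$ is conjugation by a sign on one half line. It is positive at $u=0$, since there $\mathcal A\geq\frac12$. The Schwarz lemma gives
\[
w(\ell)=w(\infty)+O(e^{-2\delta\ell}),\qquad w(\infty)>0 .
\]
So $\mu$ has an atom of weight $w(\infty)$ at $x=0$. The rest of its mass lies in $\omega\geq4/\xi$, that is, in $x\geq x_0=\tanh^2(2/\xi)$.

The atom gives $\mathcal E_k(\mu)\geq w(\infty)$. The degree-$k$ Chebyshev polynomial of $[x_0,1]$, normalized to $1$ at $0$, is bounded on that interval by $1/\cosh(4k/\xi)$. By Eq.~\eqref{eq:chris},
\[
w(\infty)\leq1/M_{2k}\leq w(\infty)+4e^{-8k/\xi}.
\]
Dividing by $w(\infty)$ and taking logarithms proves the claim with $z=2k$. \hfill$\square$

\section{Legs of Fixed Dimension}\label{app:legs}

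To prove Proposition~\ref{prop:legs}, suppose that exact fits exist for arbitrarily large $L$, and put $\epsilon=1/D_\partial<1$. Contract the leg of one cell, labelled $0$, to get a planar network with feature $\widetilde W$. Then $W(A)\propto\widetilde W(A)+\epsilon\widetilde W(A\triangle\{0\})$. Inverting this relation gives $\widetilde W(A)\propto W(A)-\epsilon W(A\triangle\{0\})$, with a positive constant.

Let $A$ extend $i$ cells to the left of cell $0$ and $j$ cells to its right. By Eq.~\eqref{eq:pf},
\[
\widetilde W(A)\propto[1-\epsilon w(1)]\,w(i+j+1)-\epsilon\,w(i)w(j)+\epsilon\,w(i+1)w(j+1).
\]
This matrix is symmetric, so it is positive semidefinite by the theorem of Lis. Letting $L\to\infty$, we find for every real polynomial $p(\lambda)$ that
\[
\epsilon\Big(\int p\,\dd\mu\Big)^2\leq[1-\epsilon w(1)]\int\lambda p^2\dd\mu+\epsilon\Big(\int\lambda p\,\dd\mu\Big)^2\leq\int\lambda p^2\dd\mu .
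\]
The last step is the Cauchy--Schwarz inequality. Let $p$ approach $1/(\lambda+\delta)$ uniformly, and then let $\delta\downarrow0$. This gives $\int\lambda^{-1}\dd\mu\leq D_\partial$. So $\int\lambda^\zeta\dd\mu$ is analytic for ${\rm Re}\,\zeta>-1$, and by Eq.~\eqref{eq:laplace} the function $w(\zeta)$ stays bounded as $\zeta\downarrow-\frac12$.

However, exactly one entry of $T(\zeta)$ diverges in that limit. Delete this entry, and call the resulting version of $\mathcal A$ the regular part $\mathcal A_{\rm reg}$. It is continuous in trace norm on $[-\frac12,0]$: the remaining entries of that row and column are continuous in $\ell^2$, and the estimate of Appendix~\ref{app:density} covers the rest. Both $\mathcal A$ and $\mathcal A_{\rm reg}$ are at least $\frac12$, and their difference has rank at most two. Thus $\mathcal A_{\rm reg}^{-1/2}\mathcal A\,\mathcal A_{\rm reg}^{-1/2}$ has at most two eigenvalues different from $1$. They are bounded away from zero, and the larger one diverges. Since $\det\mathcal A_{\rm reg}$ is bounded away from zero, $w(\zeta)\to\infty$, a contradiction. \hfill$\square$

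\end{document}
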